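# A short proof of the Chen–Lin theorem on critical points of multiple Green functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved that the multiple Green function $G_n$ of a flat torus has at most $n$ pairs of nontrivial critical points, and that its Hessian determinant at each of them has sign $(-1)^{n+1}$. We give a short, self-contained proof that works on one fixed torus. It consists of one application of Stokes' formula, a winding-number count in the plane, and an orthogonal splitting of the Hessian. It also shows that the Morse index is exactly $n+1$.

## 1. Introduction

Let $\operatorname{Im}\tau>0$, $\Lambda=\mathbb Z+\mathbb Z\tau$ and $E=\mathbb C/\Lambda$. The Green function $G$ of $E$ is the even function defined by
$$-\Delta G=\delta_0-\frac1{\operatorname{Im}\tau},\qquad \int_E G=0 .$$
A *configuration* is a tuple $a=(a_1,\dots,a_n)$ of distinct nonzero points of $E$. Configurations are counted up to order. The multiple Green function is
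$$G_n(a)=\sum_{j<k}G(a_j-a_k)-n\sum_j G(a_j).$$
A critical point $a$ is *nontrivial* if $\{a_1,\dots,a_n\}\ne\{-a_1,\dots,-a_n\}$. Such points come in pairs $\pm a$.

**Theorem.** *For every $n\ge1$ and every $\tau$:*

1. *$G_n$ has at most $n$ pairs of nontrivial critical points.*
2. *At each nontrivial critical point $a$, the real Hessian $D^2G_n(a)$ has $n+1$ negative and $n-1$ positive eigenvalues. In particular,*
$$(-1)^{n+1}\det D^2G_n(a)>0,$$
*so $a$ is nondegenerate and has local degree $(-1)^{n+1}$.*

### Known results

For $n=1$, part 1 is due to Lin and Wang [LW10]. Bergweiler and Eremenko [BE] gave a second proof. For general $n$, Chai, Lin and Wang [CLW] showed that there are at most $2n+1$ trivial critical points. They also showed that nontrivial pairs correspond to the values of $B$ for which the Lamé equation
$$y''=\big(n(n+1)\wp+B\big)y$$
has unitary monodromy. Eremenko [E] proved that there are finitely many such $B$.

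Part 1 and the determinant inequality in part 2 are the main theorem of Chen and Lin [CL26, Theorem 1.1]. To my knowledge theirs is the only previous proof. It combines the following ingredients.

- **(a)** A period inequality, proved with finite-part integrals.
- **(b)** The Hessian determinant formula of Chen, Fu and Lin [CFL], and an earlier theorem on the variation of the monodromy with $(\tau,B)$, quoted in [CL26, Theorem 2.3].
- **(c)** The total degree of $\nabla G_n$ in dimension $2n$. This is found by proving compactness and deforming to a rectangular torus, where the critical points and their signs were determined in [CL21].
- **(d)** The nondegeneracy of all critical points for generic $\tau$ [CFL] and the generic count of trivial critical points, followed by a perturbation in $\tau$.

### What is new

The proof below uses none of (b), (c), (d), and it proves (a) without divergent integrals. Nontrivial critical points come from zeros of a function $c(B)$ of one complex variable, defined up to sign. There are three steps.

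- Stokes' formula, applied to one bounded Wronskian, shows that $c$ reverses orientation at these zeros (§3).
- The winding number of $c^2$ gives $1\le(2n+1)-2N$, where $N$ is the number of zeros (§4). This holds on every torus, even when trivial critical points are degenerate or have merged.
- The Hessian splits into a negative definite plane and a complement on which multiplication by $i$ reverses its sign (§5). No determinant is computed. We obtain the Morse index, of which [CL26] states the parity.

We assume only basic facts about elliptic functions, linear differential equations and winding numbers.

Several ideas are borrowed. Section 2 is a version of Hermite's solution of the Lamé equation [WW, Chapter XXIII] and of the correspondence in [CLW]. We prove everything we need from it. The idea of integrating $(|y_+|^2-|y_-|^2)^2$ is Chen and Lin's, and identity (10) below is a form of their Proposition 3.3 and Lemma 4.1. The link between the Hessian and the Jacobian of $c$ appears in [LW20, CFL]. For $n=1$, zeros are counted by orientation in [BE].

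**Notation.** The letter $\omega$ denotes $1$ or $\tau$, and $\int_\omega$ is an integral over a segment $[z_0,z_0+\omega]$ that avoids the poles of the integrand. Subscripts $z,\bar z,B,\bar B$ denote Wirtinger derivatives. A prime means $\partial/\partial z$ and a dot means $\partial/\partial B$. We put
$$\beta=\pi/\operatorname{Im}\tau,\qquad V=n(n+1)\wp(z)+B,\qquad [f,g]=fg_z-f_zg .$$

## 2. Reduction to one variable

### A Riccati identity

Let $Z=-4\pi G_z$. This function is odd and doubly periodic. It satisfies $Z_{\bar z}=-\beta$ off $\Lambda$, and $Z(z)=1/z+O(|z|)$ near $0$. Put
$$F_j(a)=4\pi\frac{\partial G_n}{\partial a_j}=nZ(a_j)-\sum_{k\ne j}Z(a_j-a_k).$$
Critical points are the common zeros of the $F_j$, and
$$\frac{\partial F_j}{\partial\bar a_k}=-\beta\qquad\text{for all }j,k.\tag{1}$$

The elliptic functions whose poles are simple, with residue $1$ at each $a_j$ and residue $-n$ at $0$, are
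$$u_{a,c}(z)=c+\sum_j\big(Z(z-a_j)-Z(z)\big),\qquad c\in\mathbb C .$$
Note that $u_{-a,-c}(z)=-u_{a,c}(-z)$. For $u=u_{a,c}$ there is a constant $B(a,c)$ such that
$$u'+u^2=n(n+1)\wp+B(a,c)+2\sum_j\big(c-F_j(a)\big)\big(Z(z-a_j)-Z(z)\big).\tag{2}$$

Indeed, near $a_j$ we have $u=(z-a_j)^{-1}+(c-F_j)+O(z-a_j)$, so $u'+u^2$ has principal part $2(c-F_j)/(z-a_j)$. Near $0$ we have $u'+u^2=n(n+1)z^{-2}+O(1/z)$. Thus the difference of the two sides of (2), with $B(a,c)$ omitted, is an elliptic function with at most a simple pole at $0$. It is therefore constant.

### Hermite's polynomial

A product of two solutions of $y''=Vy$ satisfies
$$X'''=4VX'+2V'X.\tag{3}$$
Substitute $X=\sum_{k=0}^n x_k\wp^k$ and use $\wp'^2=4\wp^3-g_2\wp-g_3$. With $x_k=0$ for $k>n$, equation (3) becomes
$$(4k+2)(k-n)(k+n+1)\,x_k=(k+1)\Big(4Bx_{k+1}+(k+2)(k+\tfrac32)g_2x_{k+2}+(k+2)(k+3)g_3x_{k+3}\Big).$$
So $x_n$ is free and determines the other coefficients, and $x_k/x_n$ is a polynomial in $B$ of degree exactly $n-k$. Fix the constant $x_n\neq0$ so that $x_0$ is monic. The resulting function $X(z;B)$ is even and elliptic in $z$, with a pole of order $2n$ at $0$. As a polynomial in $B$ it is monic of degree $n$.

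By (3), the expression
$$\ell(B)=VX^2+\tfrac14X'^2-\tfrac12XX''$$
does not depend on $z$. It is a monic polynomial of degree $2n+1$. For any constant $C$, direct substitution shows that
$$u_\pm=\frac{X'}{2X}\pm\frac CX\qquad\text{satisfy}\qquad u_\pm'+u_\pm^2=V+\frac{C^2-\ell(B)}{X^2}.\tag{4}$$

### The function $c$

Now take $C^2=\ell(B)$, so that $u_\pm'+u_\pm^2=V$. This equation forces every pole of $u_+$ off $\Lambda$ to be simple with residue $1$. The pole at $0$ is simple with residue $-n$, so there are exactly $n$ other poles on $E$. Hence $u_+=u_{a,c}$ for a unique configuration $a$ and a unique $c$. By (2),
$$F_j(a)=c\qquad\text{for all }j.\tag{5}$$

Since $u_-(z)=-u_+(-z)$, replacing $C$ by $-C$ replaces $(a,c)$ by $(-a,-c)$. Thus **the pair $\pm a$ and the number $c^2$ depend only on $B$**.

Where $\ell(B)\ne0$, choose a local holomorphic branch of $C$. The zeros of $X$ are then simple, because $X'^2=4\ell$ at each of them. The $a_j$ are among these zeros, so they are holomorphic in $B$, and $c$ is smooth in $B$.

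Put $\lambda_\omega=\int_\omega u_+\,dz$. Since $\operatorname{Re}(Z\,dz)=-2\pi\,dG$ and $\operatorname{Re}(X'dz/X)=d\log|X|$, the two expressions for $u_+$ give
$$\operatorname{Re}(c\,\omega)=\operatorname{Re}\lambda_\omega=\operatorname{Re}\Big(C\int_\omega\frac{dz}{X}\Big).\tag{6}$$

Finally, let $y_\pm=\exp\int u_\pm\,dz$, normalized so that both $z^ny_\pm$ tend to the same fixed square root of $x_n$ as $z\to0$. These are meromorphic solutions of $y''=Vy$ on $\mathbb C$, and
$$y_+y_-=X,\qquad [y_-,y_+]=2C,\qquad y_\pm(z+\omega)=e^{\pm\lambda_\omega}y_\pm(z).\tag{7}$$
The ratio $y_+/y_-$ equals $1$ at $0$ and has derivative $2Cy_-^{-2}=O(z^{2n})$. Therefore, near $0$,
$$y_\pm=O(z^{-n}),\qquad y_+-y_-=O(z^{n+1}).\tag{8}$$

**Lemma 1.** *For any $B$, the function $y_+^{-2}$ has no elliptic primitive.*

*Proof.* Such a primitive would have exactly $n$ poles on $E$, all simple. But it would take its value at $0$ with multiplicity $2n+1>n$. ∎

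Define
$$S=\{B\in\mathbb C:\ \ell(B)\ne0,\ c(B)=0\}.$$

**Lemma 2.** *Every pair of nontrivial critical points is $\pm a(B)$ for some $B\in S$.*

*Proof.* Let $a$ be a nontrivial critical point. By (2), $u=u_{a,0}$ solves $u'+u^2=V$ for some $B$. So does $\tilde u(z)=-u(-z)=u_{-a,0}(z)$, and $\tilde u\ne u$.

The sum $u+\tilde u$ equals the logarithmic derivative of $\prod_j(\wp(z)-\wp(a_j))$, since both are odd elliptic functions with the same principal parts. Thus the product of the Lamé solutions $\exp\int u$ and $\exp\int\tilde u$ is a polynomial of degree $n$ in $\wp$. It solves (3), so after scaling it equals $X$.

It follows that $u+\tilde u=X'/X$ and $u-\tilde u=2C/X$, where $2C\ne0$ is the Wronskian of the two solutions. By (4), $C^2=\ell(B)$. Hence $\ell(B)\neq0$ and $u_+=u_{a,0}$. ∎

## 3. The function $c$ reverses orientation on $S$

**Proposition 3.** *At every point of $S$ we have $|c_B|<|c_{\bar B}|$.*

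*Proof.* Near the given point, $y_\pm$ and $\lambda_\omega$ depend holomorphically on $B$. At that point put
$$W=y_+\bar y_+-y_-\bar y_-,\qquad U=\dot y_+\bar y_+-\dot y_-\bar y_-,\qquad T=[W,U].$$
Differentiating the Lamé equation in $B$ gives $\dot y_\pm''=V\dot y_\pm+y_\pm$. Off $\Lambda$ we therefore have $W_{zz}=VW$ and $U_{zz}=VU+W$, so
$$T_z=W^2 .$$

*Behaviour at $0$.* By (8), the functions $z^ny_\pm$ and $z^{-n-1}(y_+-y_-)$ are holomorphic in $(z,B)$ near $z=0$. Writing
$$U=(\dot y_+-\dot y_-)\,\bar y_++\dot y_-\,(\bar y_+-\bar y_-),$$
we see that $U=O(|z|)$ and $U_z=O(1)$. The same argument without dots applies to $W$. Hence $T=O(|z|)$.

*Behaviour under translation.* By (7),
$$\dot y_\pm(z+\omega)=e^{\pm\lambda_\omega}\big(\dot y_\pm\pm\dot\lambda_\omega y_\pm\big)(z).$$
So the function $[y_-,\dot y_+]$ increases by $2C\dot\lambda_\omega$ under $z\mapsto z+\omega$. Its derivative is $y_-y_+=X$. Thus
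$$I_\omega:=\int_\omega X\,dz=2C\dot\lambda_\omega.\tag{9}$$
Since $c=0$, equation (6) gives $|e^{\lambda_\omega}|=1$. Hence $W$ is doubly periodic, while $U$ increases by $\dot\lambda_\omega(|y_+|^2+|y_-|^2)$. Consequently
$$T(z+\omega)-T(z)=2\dot\lambda_\omega\big[\,|y_+|^2,|y_-|^2\big]=2\dot\lambda_\omega\bar X\,[y_+,y_-]=-2I_\omega\bar X .$$

*Stokes' formula.* Let $P$ be the parallelogram with sides $1,\tau$ centred at $0$. Since $T$ is bounded near $0$, the origin contributes no boundary term. Pairing opposite sides gives
$$\int_PW^2\,dA=\frac i2\oint_{\partial P}T\,d\bar z=\frac i2\big(2I_\tau\bar I_1-2I_1\bar I_\tau\big)=-2\operatorname{Im}(\bar I_1I_\tau).$$
Applying $\partial/\partial B$ to the first equality in (6) gives $\dot\lambda_\omega=c_B\,\omega+\overline{c_{\bar B}}\,\bar\omega$. Substituting this into (9), we obtain
$$\int_PW^2\,dA=8|C|^2\operatorname{Im}\tau\,\big(|c_{\bar B}|^2-|c_B|^2\big).\tag{10}$$
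As $C\ne0$, the meromorphic function $y_+/y_-$ is not constant. So $W\not\equiv0$, and the left side of (10) is positive. ∎

## 4. Proof of part 1

By Lemma 2 it suffices to show that $\#S\le n$. The function $c^2$ is continuous away from the roots of $\ell$, and its zero set there is $S$. We examine its winding number about $0$ along three kinds of positively oriented loops.

**Around a point of $S$ the winding number is $-2$.** By Proposition 3, each local branch of $c$ is an orientation-reversing local diffeomorphism there. In particular, the points of $S$ are isolated, so $S$ is countable.

**On a large circle the winding number is $1$.** Fix integration segments that avoid $\Lambda$. As $B\to\infty$, we have $X=B^n(1+O(1/B))$ uniformly on them, and $|C|\sim|B|^{n+1/2}$. So (6) gives
$$\operatorname{Re}\big((c-CB^{-n})\,\omega\big)=O(|B|^{-1/2}),\qquad \omega=1,\tau .$$
Hence $c=CB^{-n}+O(|B|^{-1/2})$, and $c^2=B+O(1)$.

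**Around a root $B_0$ of $\ell$ of multiplicity $m$, there are arbitrarily small loops with winding number at most $m$.** At $B_0$ we have $C=0$ and $1/X=y_+^{-2}$. This function has no residues, because $y_+''=Vy_+$ vanishes at each of the simple zeros of $y_+$. By Lemma 1, one of its two periods is nonzero. Fix the corresponding $\omega$ and segment. Then
$$J(B)=\int_\omega\frac{dz}{X(z;B)}$$
is holomorphic and nonzero near $B_0$. So $\ell J^2=\xi^m$ for some holomorphic coordinate $\xi$ centred at $B_0$. By (6), for $B\ne B_0$ near $B_0$,
$$\omega^2c^2\in(-\infty,0]\iff\operatorname{Re}(c\,\omega)=0\iff\operatorname{Re}(CJ)=0\iff\xi^m\in(-\infty,0].$$
Since $S$ is countable, there are arbitrarily small circles $|\xi|=\varepsilon$ that miss $S$. On such a circle, $\omega^2c^2$ never vanishes, and it is real and negative at exactly $m$ points. Between consecutive such points its argument changes by at most $2\pi$. This proves the claim.

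**The count.** Take any $N$ distinct points of $S$. Take a large disc containing them and all the roots of $\ell$. Remove small disjoint discs around the roots, bounded by loops as above, so that the $N$ points remain.

On the remaining compact region, $c^2$ has only isolated zeros and none on the boundary. Their number $N'\ge N$ is therefore finite. The winding number along the outer circle is the sum of the winding numbers around the holes and the zeros. Thus
$$1\le\deg\ell-2N'\le 2n+1-2N .$$
Hence $N\le n$. ∎

## 5. Proof of part 2

Let $a=a(B)$ with $B\in S$. Regard $H=2\pi D^2G_n(a)$ as a real symmetric bilinear form on $\mathbb C^n$, and write $s(v)=\sum_jv_j$. The definition of $F_j$ and equation (1) give
$$H(v,w)=\operatorname{Re}\sum_j dF_j(v)\,w_j=\operatorname{Re}\Big(\sum_{j,k}\frac{\partial F_j}{\partial a_k}v_kw_j-\beta\,\overline{s(v)}\,s(w)\Big).\tag{11}$$
Differentiating (5) in the direction $t\in\mathbb C$ gives $dF_j(t\dot a)=c_Bt+c_{\bar B}\bar t$ for all $j$. Hence
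$$c_{\bar B}=-\beta\,\overline{s(\dot a)},\qquad H(t\dot a,w)=\operatorname{Re}\big((c_Bt+c_{\bar B}\bar t)\,s(w)\big).\tag{12}$$
By Proposition 3, $c_{\bar B}\ne0$, so $s(\dot a)\ne0$. Therefore
$$\mathbb C^n=\mathbb C\dot a\oplus K,\qquad K=\ker s,$$
and by (12) the two summands are $H$-orthogonal.

**On $\mathbb C\dot a$, the form $H$ is negative definite.** For $t\ne0$, equation (12) and Proposition 3 give
$$H(t\dot a,t\dot a)=\operatorname{Re}\big(c_B\,s(\dot a)\,t^2\big)-\beta|s(\dot a)|^2|t|^2\le\big(|c_B|-|c_{\bar B}|\big)\,|s(\dot a)|\,|t|^2<0 .$$

**On $K$, the form $H$ is nondegenerate.** Suppose $v\in K$ is $H$-orthogonal to $K$. Then it is $H$-orthogonal to all of $\mathbb C^n$, so $dF_j(v)=0$ for every $j$.

Let $f$ be the derivative of $u_{a,0}$ with respect to $a$ in the direction $v$. It is an elliptic function with principal part $v_j(z-a_j)^{-2}$ at $a_j$. Differentiate (2) in this direction, keeping $c=0$. Since $F_j(a)=0$ and $dF_j(v)=0$, we get
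$$f'+2u_+f=t$$
for some constant $t$.

Similarly, $\dot u_+$ is elliptic with principal part $\dot a_j(z-a_j)^{-2}$ at $a_j$. Differentiating $u_+'+u_+^2=V$ in $B$ gives
$$\dot u_+'+2u_+\dot u_+=1 .$$
So $f-t\dot u_+$ solves the homogeneous equation, and equals $\kappa y_+^{-2}$ for a constant $\kappa$.

If $\kappa\ne0$, then $y_+^{-2}$ is elliptic, and so is $y_-/y_+=Xy_+^{-2}$. But $(y_-/y_+)'=-2Cy_+^{-2}$ with $C\ne0$, contrary to Lemma 1. Hence $f=t\dot u_+$. Comparing principal parts gives $v=t\dot a$. As $K\cap\mathbb C\dot a=\{0\}$, we conclude that $v=0$.

**The signature.** For $v\in K$, equation (11) gives $H(iv,iv)=-H(v,v)$. Multiplication by $i$ therefore exchanges the positive definite and negative definite subspaces of $K$. Since $H|_K$ is nondegenerate and $\dim_{\mathbb R}K=2n-2$, it has $n-1$ positive and $n-1$ negative eigenvalues. The plane $\mathbb C\dot a$ adds two negative eigenvalues, for a total of $n+1$. ∎

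## References

**[BE]** W. Bergweiler and A. Eremenko, *Green's function and anti-holomorphic dynamics on a torus*, Proc. Amer. Math. Soc. 144 (2016), 2911–2922.

**[CFL]** Z. Chen, E. Fu and C.-S. Lin, *Generic non-degeneracy of critical points of multiple Green functions on torus and applications to curvature equations*, J. Reine Angew. Math., doi:10.1515/crelle-2025-0088; arXiv:2503.06935.

**[CL21]** Z. Chen and C.-S. Lin, *Exact number and non-degeneracy of critical points of multiple Green functions on rectangular tori*, J. Differential Geom. 118 (2021), 457–485.

**[CL26]** Z. Chen and C.-S. Lin, *Structure of critical points of multiple Green functions on flat torus and applications*, arXiv:2610.07830 (2026).

**[CLW]** C.-L. Chai, C.-S. Lin and C.-L. Wang, *Mean field equations, hyperelliptic curves and modular forms: I*, Camb. J. Math. 3 (2015), 127–274.

**[E]** A. Eremenko, *Metrics of constant positive curvature with four conic singularities on the sphere*, Proc. Amer. Math. Soc. 148 (2020), 3957–3965.

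**[LW10]** C.-S. Lin and C.-L. Wang, *Elliptic functions, Green functions and the mean field equations on tori*, Ann. of Math. 172 (2010), 911–954.

**[LW20]** C.-S. Lin and C.-L. Wang, *Geometric quantities arising from bubbling analysis of mean field equations*, Comm. Anal. Geom. 28 (2020).

**[WW]** E. T. Whittaker and G. N. Watson, *A Course of Modern Analysis*, 4th ed., Cambridge University Press, 1927.
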